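\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbf r}
\newcommand{\sss}{\mathbf s}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{The Cartan subalgebras of a Leavitt path algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all Cartan subalgebras of the Leavitt path algebra of a finite graph over any field. Each one is the diagonal of a finite twisted self-similar graph with finite vertex groups, and it is the diagonal of an ordinary graph exactly when its isotropy is torsion-free. The proof also characterizes these algebras intrinsically: over an algebraically closed field, a unital algebra is the Leavitt path algebra of a finite graph with Condition (L) if and only if it is finitely generated, is quasi-free and has a Cartan subalgebra. A version with commutative cores covers all finite graphs.
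\end{abstract}

\maketitle

\section{Introduction}

The Leavitt path algebra $L_K(E)$ was defined in \cite{AA} and \cite{AMP} by generators and relations read off from a directed graph $E$. One algebra can have many such presentations, and each of them singles out a commutative subalgebra, the diagonal $\Delta(E)$. Following the work of Nagy and Reznikoff \cite{NR} on graph $C^*$-algebras, Gil Canto and Nasr-Isfahani \cite{GN} proved that the centralizer of the diagonal, the commutative core, is maximal commutative and detects injectivity of homomorphisms. The core of a Steinberg algebra was studied in \cite{HL}, and other maximal commutative subalgebras were constructed in \cite{CMZ}.

Under Condition (L) the core equals the diagonal and is a Cartan subalgebra in the sense of \cite{Rec}. It is shown there that choosing a Cartan subalgebra amounts to writing the algebra as a twisted Steinberg algebra of an effective ample groupoid. Such reconstruction theorems begin with a given subalgebra. They do not tell us which Cartan subalgebras a Leavitt path algebra has, or which algebras with a Cartan subalgebra are Leavitt path algebras. We answer both questions for finite graphs. The answer has no analytic counterpart: $\mathcal O_2$ is the $C^*$-algebra of a principal ample groupoid \cite{SW}, whereas every ample Hausdorff model of a Leavitt path algebra turns out to be built from a finite graph.

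The property responsible for this is quasi-freeness \cite{CQ}, the analogue for algebras of cohomological dimension one. For groups that condition leads to actions on trees, by the theorems of Stallings \cite{Sta} and Dunwoody \cite{Du}; see \cite{CPTT,Is} for Borel versions. Tree-like orbits are far from enough for us, since every semi-saturated partial action of a free group on the Cantor set has cohomological dimension at most one \cite{Ste}. The main new point is that quasi-freeness also compares \emph{different} orbits: seen from two nearby points, they can differ in only one direction.

The contents are as follows. Section 2 collects the background and introduces self-similar Cuntz-Krieger systems, a twisted variant of the self-similar graphs of Exel and Pardo \cite{EP}. In Section 3 we study the Cayley graphs of a groupoid with quasi-free algebra and prove the statement just mentioned (Proposition \ref{direction}).

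In Section 4 we prove the structure theorem, Theorem \ref{structure}: every finitely generated quasi-free twisted Steinberg algebra is spanned by a finite self-similar Cuntz-Krieger system.

Section 5 contains the consequences. Theorem \ref{recognition} characterizes the Leavitt path algebras of finite graphs over an algebraically closed field without mentioning graphs, and is a converse to the maximality theorem of \cite{GN}. Corollary \ref{cartan} describes their Cartan subalgebras over any field. For a purely infinite simple $L_K(E)$, Theorem \ref{count} counts them up to automorphism. Those with torsion-free isotropy form at most two classes, and only one if $K_0$ is infinite. Over an algebraically closed field the set of all classes is countably infinite.

\section{Preliminaries}

Throughout, $K$ is a field, algebras are nonzero and unital, and directed graphs $E=(E^0,E^1,r,s)$ are finite. A vertex is \emph{regular} if it is not a sink. The algebra $L_K(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e=s(e)er(e)$, $e^*=r(e)e^*s(e)$ for $e\in E^1$, subject to $e^*f=\delta_{e,f}r(e)$ and to $v=\sum_{s(e)=v}ee^*$ for regular $v$. The \emph{diagonal} $\Delta(E)$ is the span of the elements $\alpha\alpha^*$, where $\alpha$ is a path. Condition (L) says that every cycle has an exit. We refer to \cite{AAS} for the basic theory and record two results.

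\begin{theorem}[{\cite[Theorems 4.13, 5.2, 5.4]{GN}}]\label{unique}
The centralizer of $\Delta(E)$ is commutative. A homomorphism defined on $L_K(E)$ is injective if it kills no vertex and no nonzero Laurent polynomial in a cycle without exits. For a $\mathbb Z$-graded homomorphism the first condition suffices.
\end{theorem}

\begin{theorem}[\cite{AN}]\label{corner}
The endomorphism algebra of a nonzero finitely generated projective $L_K(E)$-module is isomorphic to the Leavitt path algebra of a finite graph.
\end{theorem}

An algebra $A$ is \emph{quasi-free} if the kernel of the multiplication $A\otimes A\to A$ is a projective bimodule, or equivalently if homomorphisms from $A$ lift through nilpotent extensions. Such algebras are hereditary, and path algebras are examples \cite{CQ}. So is $L_K(E)$. Indeed, it arises from the path algebra by universally inverting maps between finitely generated projectives, and such a map is invertible if it is invertible modulo a nilpotent ideal.

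Let $G$ be a Hausdorff ample groupoid with compact unit space $X$ and range and source maps $\rr,\sss$. Put $G_x=\sss^{-1}(x)$ and $G^x=\rr^{-1}(x)$; their intersection is the \emph{isotropy group} at $x$. A discrete $K^\times$-twist $\Sigma$ over $G$ gives a bundle of lines $\ell_g$, $g\in G$, with products $\ell_g\ell_h=\ell_{gh}$ and with $\ell_x=K$ for $x\in X$. The \emph{twisted Steinberg algebra} $A=A_K(G;\Sigma)$ is the convolution algebra of locally constant compactly supported sections \cite{Rec}. We write $D$ for the subalgebra of sections supported in $X$, and say that $A$ \emph{has commutative core} if the centralizer of $D$ is commutative. The graph groupoid of $E$, with trivial twist, gives the pair $(L_K(E),\Delta(E))$. Its isotropy groups are trivial or infinite cyclic, and it is effective exactly when $E$ satisfies Condition (L).

A \emph{normalizer} of a subalgebra $D$ is an element $a$ for which there is $b$ with $aba=a$, $bab=b$ and $aDb\cup bDa\subseteq D$. A \emph{Cartan subalgebra} of an algebra $A$ is a maximal commutative subalgebra $D$, spanned by idempotents, whose normalizers span $A$, and which is the range of a faithful conditional expectation. By \cite{Rec}, such pairs $(A,D)$ are exactly those given by twists over effective groupoids, and the pair determines $G$ and $\Sigma$. We may therefore speak of the isotropy groups of a Cartan subalgebra.

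A \emph{monomial} is an element of $A_K(G;\Sigma)$ supported on a bisection. The monomials span the algebra and form an inverse semigroup, whose inversion we write as $a\mapsto a^\dagger$.

\begin{definition}\label{system}
A \emph{self-similar Cuntz-Krieger system} in $A=A_K(G;\Sigma)$ consists of a finite graph $F$ with Condition (L), nonzero idempotents $p_v\in D$, groups $H_v\supseteq K^\times p_v$ of monomials with identity $p_v$ (for $v\in F^0$), and monomials $t_e$ (for $e\in F^1$), with the following properties. For a path $\alpha$, let $t_\alpha$ be the corresponding product, with $t_v=p_v$.
\begin{enumerate}
\item $t_e^\dagger t_e=p_{r(e)}$. For regular $v$, the idempotents $t_et_e^\dagger$ with $s(e)=v$ are orthogonal and have sum $p_v$.
\item For $h\in H_{s(e)}$ there are $h'\in H_{r(e)}$ and an edge $f$ from $s(e)$ to $r(e)$ with $ht_e=t_fh'$.
\item If $v$ is regular, then $H_v/K^\times$ is finite and elements of different cosets have disjoint supports. If $v$ is a sink, then $p_v$ is supported at one point.
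\item $p_vD$ is spanned by the $t_\alpha t_\alpha^\dagger$ with $s(\alpha)=v$, and $p_vAp_w$ is spanned by the $t_\alpha ht_\beta^\dagger$ with $s(\alpha)=v$, $s(\beta)=w$, $r(\alpha)=r(\beta)$, $h\in H_{r(\alpha)}$.
\item $F$ has a source $o$, from which every vertex can be reached, with $p_o=1$ and $H_o=K^\times$.
\end{enumerate}
\end{definition}

The $p_v$ need not be orthogonal. Taking $v=w=o$ in (4) shows that a system describes the whole pair $(A,D)$.

\section{The Cayley graphs}

In this section and the next, $A=A_K(G;\Sigma)$ is finitely generated and quasi-free. Fix a finite generating set $S$ of monomials with $S^\dagger=S$. We use the same letter for a word in $S$ and for its product.

For $x\in X$, the algebra $A$ acts on $M_x=\bigoplus_{g\in G_x}\ell_g$. Let $\epsilon_x=1\in\ell_x$, and let $P_g$ be the projection onto $\ell_g$. A monomial $a$ is \emph{defined at} $g$ if $a\ell_g\neq0$, and then $a\ell_g=\ell_{ag}$ for an arrow $ag\in G_x$. The \emph{Cayley graph} at $x$ has vertex set $G_x$ and an edge labelled $a$ from $g$ to $ag$ whenever $a\in S$ is defined at $g$. These graphs are connected, of uniformly bounded degree, and their edges can be reversed. We write $d$ for the path metric and $B(g,n)$ for closed balls. Right translation by an arrow $g$ is an isomorphism of labelled graphs $G_{\rr(g)}\to G_{\sss(g)}$.

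The value $w(x)\in K$ of a word at a unit is nonzero exactly when $w$ traces a closed path at $x$, and then $w\epsilon_x=w(x)\epsilon_x$. Write $x\equiv_ny$ if $w(x)=w(y)$ for all words of length at most $n$. This relation has finitely many classes, all clopen. As $n$ varies they form a base of $X$, since the words span $A$. Let $x\equiv_{2n+1}y$. Evaluating the words $v^\dagger w$ and $v^\dagger aw$ with $a\in S$ and $|v|,|w|\le n$, we see that $w\epsilon_x\mapsto w\epsilon_y$ is well defined and linear, and that it induces an isomorphism of labelled graphs $B(x,n)\to B(y,n)$.

For an element $m$ of a bimodule put $(p\otimes q)\#m=pmq$. The elements $a\otimes1-1\otimes a$, $a\in S$, generate the kernel of the multiplication, and every derivation factors through $b\mapsto b\otimes1-1\otimes b$. The dual basis lemma therefore gives derivations $\partial_a:A\to A\otimes A$ such that
\begin{equation}\label{dual}
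\delta(b)=\sum_{a\in S}\partial_a(b)\#\delta(a)\qquad(b\in A)
\end{equation}
for every derivation $\delta$ from $A$ to a bimodule. Choose $R$ so that each $\partial_a(b)$ with $a,b\in S$ is a combination of tensors of words of length at most $R$. Put $\rho=R+1$.

The first lemma is a form of Manning's bottleneck property \cite{Man}.

\begin{lemma}\label{bottleneck}
Any $g,h\in G_x$ are joined by a path each of whose vertices lies within $\rho$ of every path from $g$ to $h$.
\end{lemma}

\begin{proof}
After a translation, $g=x$. Given a derivation $\delta:A\to\operatorname{End}_K(M_x)$ and a monomial $w$ with $wx=h$, define $c\in K$ by $P_h\delta(w)\epsilon_x=c\,w\epsilon_x$. This scalar does not depend on $w$. Indeed, if $f\in D$ is an idempotent with $f(x)=1$, then $f\delta(f)f=0$, so $P_x\delta(f)\epsilon_x=0$. As $P_hw=wP_x$, the monomials $w$ and $wf$ give the same scalar. Any two choices of $w$ become proportional after multiplication by a suitable $f$.

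For each edge from $u$ to $au$, let $c_{a,u}$ be the scalar attached to the derivation $b\mapsto\partial_a(b)\#(aP_u)$. We can compute it from the word of any path from $x$ to $h$. By the Leibniz rule it vanishes unless $u$ is within $R$ of that path.

Let $T$ be the operator of multiplication by a function $\varphi:G_x\to K$. Applying \eqref{dual} to $\delta(b)=Tb-bT$ gives
\[
\varphi(h)-\varphi(x)=\sum_{a,u}c_{a,u}\bigl(\varphi(au)-\varphi(u)\bigr).
\]
Let $\varphi$ be the indicator of the set of vertices joined to $x$ through edges with $c_{a,u}\ne0$, traversed in either direction. The right side is zero, so $h$ lies in this set.
\end{proof}

We next use the layering of \cite{CD}. A \emph{slice} of level $n$ in $G_x$ is the set of vertices at distance $n$ from $x$ in one component of $G_x\setminus B(x,n-1)$. The slices form a tree with root $\{x\}$. Adjacent vertices lie in equal or adjacent slices, and each vertex other than $x$ has a neighbour in the parent slice.

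\begin{lemma}\label{slices}
Every slice has diameter at most $\sigma=6\rho+1$.
\end{lemma}

\begin{proof}
Let $g,h$ lie in a slice of level $n$. They are joined by a path outside $B(x,n-1)$, and also by two geodesics through $x$. A vertex within $\rho$ of both paths is within $3\rho$ of $g$ or of $h$. This holds for every vertex of the path of Lemma \ref{bottleneck}, so $d(g,h)\le6\rho+1$.
\end{proof}

The \emph{colour} of an arrow $g$ is the class of $\rr(g)$ under $\equiv_{3\sigma+3}$. It determines which elements of $S$ are defined at $g$.

\begin{lemma}\label{closed}
Let $w$ be a word defined at $x,y\in X$. If corresponding vertices of the two paths have the same colour, except possibly the last ones, then $w(x)=w(y)$.
\end{lemma}

\begin{proof}
By symmetry we may assume $w(x)\neq0$. Write $w=a_n\cdots a_1$ with $n\geq1$, and put $\xi_i=a_i\cdots a_1\epsilon_x\in\ell_{g_i}$ and $\eta_i=a_i\cdots a_1\epsilon_y$. Call a pair $i<j$ \emph{good} if $c\xi_i=\lambda\xi_j$ and $c\eta_i=\lambda\eta_j$ for some $\lambda\in K^\times$ and some word $c$ of length at most $\sigma+1$.

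Let $(i,j)$ and $(j,k)$ be good, with words $c,c'$, and suppose $d(g_i,g_k)\le\sigma+1$. Choose a geodesic word $c''$ from $g_i$ to $g_k$. The word $(c'')^\dagger c'c$ has length at most $3\sigma+3$ and multiplies $\xi_i$ by a nonzero scalar. By the hypothesis on colours it multiplies $\eta_i$ by the same scalar. Hence $(i,k)$ is good.

In the list $0,1,\dots,n$, consecutive indices form good pairs and their vertices lie in equal or adjacent slices. Delete an interior index of maximal level. Since $g_0=g_n=x$, each of its two neighbours lies in its slice or in the parent slice. So the shorter list has the same two properties. Repeating, we find that $(0,n)$ is good, say with $c$ and $\lambda$. Then $c(y)=c(x)=\lambda w(x)$ and $c\epsilon_y=\lambda w\epsilon_y$, which gives $w(y)=w(x)$.
\end{proof}

\begin{definition}
Let $\Omega\subseteq G_x$ be connected and contain $x$. A point $y\in X$ \emph{follows $x$ on $\Omega$} if every word $w$ whose path from $x$ lies in $\Omega$ is defined at $y$, and $wy$ has the colour of $wx$.
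\end{definition}

The set of such $y$ is closed. It is a neighbourhood of $x$ when $\Omega$ is finite.

\begin{lemma}\label{follow}
Suppose that $y$ follows $x$ on $\Omega$.
\begin{itemize}
\item[(i)] The rule $\phi_y(wx)=wy$, for paths in $\Omega$, defines a colour-preserving isomorphism between the labelled graphs induced on $\Omega$ and on $\phi_y\Omega$. If two such paths satisfy $w\epsilon_x=\lambda v\epsilon_x$, then $w\epsilon_y=\lambda v\epsilon_y$.
\item[(ii)] A point follows $y$ on $\phi_y\Omega$ if and only if it follows $x$ on $\Omega$.
\item[(iii)] If $B(x,n)\subseteq\Omega$, then $x\equiv_ny$. If $\Omega=G_x$, then $x=y$.
\item[(iv)] Suppose that $y$ also follows $x$ on $\Omega'$, that $\Omega\cap\Omega'$ is connected, and that no edge joins $\Omega\setminus\Omega'$ to $\Omega'\setminus\Omega$. Then $y$ follows $x$ on $\Omega\cup\Omega'$.
\end{itemize}
\end{lemma}

\begin{proof}
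Let $v,w$ trace paths from $x$ in $\Omega$, and let $a\in S$ be defined at $wx$. Lemma \ref{closed}, applied to $wv^\dagger$ and $awv^\dagger$ at the points $\rr(vx)$ and $\rr(vy)$, gives (i). So the paths from $x$ in $\Omega$ and from $y$ in $\phi_y\Omega$ carry the same words and colours, which gives (ii). Part (iii) follows from (i), since colours determine which letters are defined. In (iv) the two maps agree on the intersection, so they combine into a map preserving colours and labelled edges.
\end{proof}

We can now show that two nearby points differ in only one direction.

\begin{proposition}\label{direction}
There is a constant $R'$ with the following property. If $x\ne y$ and $x\equiv_{2n+1}y$, then there is $u\in G_x$ with $d(x,u)\geq n$ such that $y$ follows $x$ on every connected set that contains $x$ and misses $B(u,R')$.
\end{proposition}

\begin{proof}
Choose $R'\geq R$ so that $\partial_a(\chi)$ is a combination of tensors of words of length at most $R'$ whenever $a\in S$ and $\chi\in D$ is the indicator of a colour class. For $a\in S$ and $u\in G_x$ define a linear map on $A$ by
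\[
\theta_{a,u}(b)=\sum_i p_i|_{G^y}\otimes P_uq_i\epsilon_x,
\qquad\text{where }\partial_a(b)=\sum_ip_i\otimes q_i.
\]
For $f,f'\in D$ we have $\theta_{a,u}(ff')=f(y)\theta_{a,u}(f')+f'(x)\theta_{a,u}(f)$. Since $D$ is commutative,
\begin{equation}\label{commute}
\bigl(f(y)-f(x)\bigr)\theta_{a,u}(f')=\bigl(f'(y)-f'(x)\bigr)\theta_{a,u}(f).
\end{equation}

Let $T:M_x\to M_y$ send $w\epsilon_x$ to $w\epsilon_y$ for $|w|\le n$ and kill the lines outside $B(x,n)$. Put $\delta(b)=bT-Tb$. For $a\in S$, the operator $\delta(a)$ kills $\ell_u$ whenever $d(x,u)<n$. Take $f\in D$ with $f(x)\ne f(y)$. Then
\[
P_y\delta(f)\epsilon_x=\bigl(f(y)-f(x)\bigr)\epsilon_y\neq0.
\]
Expand the left side by \eqref{dual}, and note that the operator $P_yp$ on $M_y$ depends only on $p|_{G^y}$. It follows that $\theta_{a,u}(f)\neq0$ for some $a$ and some $u$ with $d(x,u)\geq n$.

Let $w$ trace a path from $x$ that misses $B(u,R')$, and let $\chi$ be the indicator of the colour of $wx$. Then $f'=w^\dagger\chi w$ lies in $D$ and $f'(x)=1$. Expand $\partial_a(f')$ by the Leibniz rule, treating $\chi$ as one letter. In each term the right tensor factor sends $\epsilon_x$ into a line within $R'$ of the path. Hence $\theta_{a,u}(f')=0$, and \eqref{commute} gives $f'(y)=1$. This says that $w$ is defined at $y$ and that $wy$ has the colour of $wx$.
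\end{proof}

\section{The self-similar system}

In this section we cut the Cayley graphs into nested pieces, of finitely many types, which will become the vertices of a directed graph.

A \emph{cut} is a subset $C\subseteq G_x$ joined to its complement by finitely many edges, its \emph{boundary edges}. Their ends are its \emph{boundary vertices}. Let $\cB_n(x)$ be the finite Boolean algebra of cuts whose boundary vertices lie in $B(x,n)$. Such a cut is determined by its intersection with $B(x,n)$, and its union with $B(x,n)$ is connected.

\begin{lemma}\label{transfer}
If $x\equiv_{2n+4\sigma+1}y$, then the isomorphism $B(x,n)\to B(y,n)$ induces an isomorphism $\cB_n(x)\to\cB_n(y)$, written $C\mapsto C_y$.
\end{lemma}

\begin{proof}
Carry the indicator of $C$ over to $B(y,n+2\sigma)$. It changes value only along edges inside $B(y,n)$, so by Lemma \ref{slices} it is constant on each slice of level $n+\sigma$. Extend it from $B(y,n+\sigma)$ by making it constant on each component of $G_y\setminus B(y,n+\sigma-1)$. This defines $C_y$. Exchanging $x$ and $y$ gives the inverse map.
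\end{proof}

We call $C_y$ the \emph{transfer} of $C$. For $y$ near $x$ it is independent of $n$ and compatible with translations. It preserves connectedness, because the components of a member of $\cB_n(x)$ are again members. If $y$ follows $x$ on a set containing $C\cup B(x,n)$, then $C_y=\phi_yC$ by Lemma \ref{follow}(i).

Let $X'$ be the closed invariant set of non-isolated points of $X$. Transfer makes
\[
\cB_n=\{(x,C):x\in X',\ C\in\cB_n(x)\}
\]
a finite covering space of $X'$, so it is compact and metrizable.

\begin{definition}
For $x\in X'$, a cut $C\in\cB_n(x)$ is \emph{stable} if all points of $X$ near $x$ follow $x$ on $C\cup B(x,n)$.
\end{definition}

This does not depend on $n$: apply Lemma \ref{follow}(iv) to $C\cup B(x,n)$ and a larger ball.

\begin{lemma}\label{stable}
Stability is preserved by translations and by transfer to nearby points of $X'$. Finite sets, subcuts of stable cuts and finite unions of stable cuts are stable. Of a cut and its complement, exactly one is stable.
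\end{lemma}

\begin{proof}
If $y$ follows $x$ on a set $\Omega$ containing the path of $w$, then $\rr(wy)$ follows $\rr(wx)$ on $\Omega(wx)^{-1}$. As $y\mapsto\rr(wy)$ is a local homeomorphism, translations preserve stability. So does transfer, by Lemma \ref{follow}(ii). The statement on unions follows from Lemma \ref{follow}(iv), and those on finite sets and subcuts are clear. Since $x$ is not isolated, $G_x$ is not stable, by Lemma \ref{follow}(iii). So a cut and its complement are not both stable.

Let $C\in\cB_n(x)$, and let $Z$ be the $\equiv_j$-class of $x$ for a large $j$. For distinct $y,z\in Z$, the ball $B(u,R')\subseteq G_y$ of Proposition \ref{direction} misses $B(y,n)$. It thus lies in $C_y$ or in its complement. Hence $z$ follows $y$ on $C_y\cup B(y,n)$ or on $(G_y\setminus C_y)\cup B(y,n)$. By Lemma \ref{follow}(ii) these two conditions are equivalence relations on $Z$. If the union of two equivalence relations is $Z\times Z$, then one of them is $Z\times Z$. So $C$ or its complement is stable.
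\end{proof}

In particular the stable cuts form a clopen subset of $\cB_n$. The next proof adapts the thin cuts of \cite{DD}, with a weight in the style of Bergman \cite{Be}, so as to obtain a continuous family.

\begin{proposition}\label{nested}
There are a constant $N$ and families $\cN_x$, $x\in X'$, of nonempty connected stable cuts of $G_x$ such that:
\begin{itemize}
\item[(i)] the families are invariant under translation, and the boundary vertices of each member form a set of diameter at most $N$;
\item[(ii)] the condition $C\in\cN_x$ defines a clopen subset of each $\cB_n$;
\item[(iii)] the members of $\cN_x$ containing $x$ form a strictly increasing sequence with union $G_x$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\kappa_j(C)$ be the number of pairs $(g,h)$ with $g\in C$, $h\notin C$ and $d(g,h)\le j$. Choose $k$ with $\kappa_1\le k$ on $\cB_{\sigma+1}$. Call a cut $C$ \emph{tight} if $\kappa_1(C)\le k$ and both $C$ and its complement are nonempty and connected.

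Let $g,h\in C$ be boundary vertices of a tight cut. They are joined both through $C$ and through its complement. So every vertex of the path of Lemma \ref{bottleneck} is within $\rho$ of one of the at most $2k$ boundary vertices. It follows that the boundary vertices form a set of diameter at most $N=2k(2\rho+1)+2$.

Give a cut the weight $\|C\|=(\kappa_1(C),\kappa_N(C))$, ordered lexicographically. A stable cut with $\kappa_1\le k$ is \emph{thin} if it is nonempty and is not contained in a finite union of stable cuts of smaller weight. By induction on the weight, every stable cut with $\kappa_1\le k$ is covered by finitely many thin cuts. A thin cut $C$ is tight. Indeed, if $C$ were disconnected, its components would have smaller weight. If its complement were disconnected, one of the components would be unstable, and the complement of that component would be a stable cut of smaller weight containing $C$.

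\emph{Step 1: thin cuts do not cross.} Say that two cuts \emph{cross} if they meet and neither contains the other. Let $C,C'$ be crossing tight stable cuts. Their union is stable, hence is not $G_x$, so they divide $G_x$ into four nonempty parts. Both $C$ and its complement are connected, so each contains a boundary edge of $C'$. Thus all four parts contain a boundary vertex of $C'$, and these vertices are within $N$ of each other. Counting pairs gives
\[
\|C\cap C'\|+\|C\cup C'\|<\|C\|+\|C'\|,
\]
\[
\|C\setminus C'\|+\|C'\setminus C\|<\|C\|+\|C'\|;
\]
in each line the inequality is weak for $\kappa_1$ and strict for $\kappa_N$. Suppose that both cuts are thin and $\|C\|\le\|C'\|$. Then $\|C\cup C'\|\geq\|C'\|$, so $\|C\cap C'\|<\|C\|$. Thinness now forces $\|C\setminus C'\|\geq\|C\|$ and $\|C'\setminus C\|\geq\|C'\|$, contrary to the second line.

\emph{Step 2: a clopen enlargement.} Let $\cT\subseteq\cB_N$ consist of the $(x,C)$ for which $C$ is thin and $x$ is a boundary vertex. A finite cover by lighter stable cuts transfers to nearby points, so $\cT$ is closed. For large $j$ put
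\[
\cT_j=\{(y,C_y):(x,C)\in\cT,\ y\in X',\ y\equiv_jx\}.
\]
These are clopen sets of tight stable cuts, and they decrease to $\cT$. Let $\cN^j$ consist of all translates of members of $\cT_j$. It contains the thin cuts and satisfies (i). It also satisfies (ii), since membership of a cut in $\cB_n$ is tested by the translations along words of length at most $n$.

Suppose that every $\cN^j$ contains a crossing pair $C,C'$. By Step 1, $C'$ has boundary vertices on both sides of $C$, so after a translation both cuts lie in $\cB_{2N}$. A limit of a subsequence is a crossing pair that lies in every $\cN^j$. It consists of thin cuts, which is impossible. We take $\cN=\cN^j$ for some $j$ without crossing pairs.

\emph{Step 3: exhaustion.} Each stable cut in $\cB_{\sigma+1}$ is covered by finitely many members of $\cN$, and such a cover transfers to nearby points. By compactness the covering cuts can always be taken in $\cB_{N_1}$, for one constant $N_1$.

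Let $x\in X'$ and $n>N_1$. Some component of $G_x\setminus B(x,n-1)$ is unstable. Its complement is stable and contains $x$, and its boundary vertices lie within $\sigma+1$ of a vertex $g$ with $d(x,g)=n$. So $x$ belongs to a member of $\cN_x$ whose boundary vertices lie within $N_1$ of $g$. This member contains $B(x,n-N_1)$.

The members containing $x$ thus form a chain of proper subsets with union $G_x$. Below a given member $C$ the chain is finite, because each smaller term has a boundary edge on a fixed path from $x$ to the complement of $C$. This proves (iii).
\end{proof}

By (iii), each $C\in\cN_x$ has a \emph{successor} $C^+$, the smallest member strictly containing it. We have $(C^+)_y=(C_y)^+$ for $y\in X'$ near $x$. Indeed, fix a path from $C$ to the complement of $C^+$. A member between $C_y$ and $(C^+)_y$ has a boundary edge on the corresponding path at $y$, so by (i) and (ii) it transfers back to a member between $C$ and $C^+$.

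By compactness there is $N_2\geq N$ with $C^+\in\cB_{N_2}(x)$ whenever $C\in\cN_x\cap\cB_N(x)$. For the same reason, every large enough integer $m\geq2N_2+4\sigma+1$ satisfies
\begin{equation}\label{local}
C_y\in\cN_y\quad\text{and}\quad(C_y)^+=(C^+)_y
\end{equation}
for all such $C$ and all $y\in X'$ with $y\equiv_mx$. Fix such an $m$.

For a connected set $C\subseteq G_x$ containing $x\in X$, let $\tau(x,C)$ be the pair $(U,W)$, where $U$ is the set of points that follow $x$ on the $m$-neighbourhood of $C$, and $W$ is the set of words tracing paths from $x$ in $C$. By Lemma \ref{follow},
\begin{equation}\label{same}
\tau(y,\phi_yC)=\tau(x,C)\qquad(y\in U).
\end{equation}
For $w\in W$, the monomial $w1_U$ carries $U$ onto a set $U'$, and
\[
\tau\bigl(\rr(wx),C(wx)^{-1}\bigr)=\bigl(U',\{v:vw\in W\}\bigr).
\]
(We use the notation $w1_U$ only when $U$ is clopen, as it will be below.) The following notions are modelled on the finite similarity structures of Hughes \cite{Hu}.

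\begin{definition}
A \emph{regular tile} is a pair $\tau=\tau(x,C)=(U,W)$ with $x\in X'$ and $x\in C\in\cN_x$. Its \emph{domain} is $U$. For $\lambda\in K^\times$ and $w\in W$, we call $\lambda w1_U$ a \emph{similarity} from $\tau$ to $\tau(\rr(wx),C(wx)^{-1})$. A \emph{point tile} is an isolated point of $X$, and is its own domain. A similarity between point tiles is a nonzero monomial supported on a single arrow between them.
\end{definition}

Similarities are closed under composition and under $\dagger$.

\begin{lemma}\label{tiles}
Let $\tau=\tau(x,C)$ be a regular tile with domain $U$.
\begin{itemize}
\item[(i)] $U$ is clopen. It is the disjoint union of finitely many point tiles and of the domains of finitely many regular tiles, namely the distinct tiles $\tau(y,(\phi_yC)^+)$ with $y\in U\cap X'$. We call all these the \emph{children} of $\tau$. A similarity restricts to similarities between children.
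\item[(ii)] The domains of the descendants of $\tau$ form a base of $U$, and each isolated point of $U$ is a descendant.
\item[(iii)] There are finitely many similarity classes of regular tiles.
\item[(iv)] The group $H_\tau$ of similarities from $\tau$ to itself is finite modulo $K^\times$, and different cosets have disjoint supports. If $m$ is large enough, then for all $\tau$, each prime dividing $|H_\tau/K^\times|$ is the order of an element of some isotropy group.
\end{itemize}
\end{lemma}

\begin{proof}
All the constructions commute with translation. We may therefore assume that $x$ is a boundary vertex, so that $C\in\cB_N(x)$. All points of $U$ are $\equiv_m$-equivalent.

(i) For $y\in U\cap X'$, the cut $\phi_yC=C_y$ lies in $\cN_y$ by \eqref{local}. It is stable, so $U$ is a neighbourhood of $y$ by \eqref{same}. The other points of $U$ are isolated, so the closed set $U$ is open. The domain of $\tau(y,(C_y)^+)$ lies in $U$. If it contains a point $z$, then this tile equals $\tau(z,(C^+)_z)$ by \eqref{local} and \eqref{same}. So distinct tiles of this form have disjoint domains. These domains are open, meet $X'$ and cover $U\cap X'$, so there are finitely many. The rest of $U$ is a compact set of isolated points. The last assertion holds because translation preserves successors.

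(ii) Consider an infinite sequence of tiles, each a child of the previous one. By compactness their domains share a point $y\in X'$. The tiles are then the $\tau(y,C_n)$ for successive members $C_n$ of $\cN_y$. Their domains have intersection $\{y\}$, by Proposition \ref{nested}(iii) and Lemma \ref{follow}(iii). Both assertions follow.

(iii) By (i) and \eqref{same}, the map $(x,C)\mapsto\tau(x,C)$ is locally constant on the compact set $\{(x,C)\in\cB_N:x\in C\in\cN_x\}$.

(iv) By Lemma \ref{follow}(i), the vertex $wx$ determines $w1_U$ up to a scalar, and different vertices give disjoint supports. If $w1_U\in H_\tau$, then $y=\rr(wx)\in U$ and $C(wx)^{-1}=\phi_yC$. So $wx$ is a boundary vertex of $C$, as $x$ is. Hence $|H_\tau/K^\times|\le|B(x,N)|$, a bound independent of $m$.

Only finitely many primes can therefore occur. Suppose that the prime $p$ occurs for infinitely many $m$. For each such $m$, represent an element of order $p$ by a word $w$ of length at most $N$; this is possible by Lemma \ref{follow}(i), as $m\geq N$. We obtain points $x_m$ with
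\[
wx_m\neq x_m,\qquad w^px_m=x_m,\qquad\rr(wx_m)\equiv_mx_m.
\]
Along a subsequence, $w$ is constant and $x_m$ converges to a point $z$. The first two conditions are clopen and the third gives $\rr(wz)=z$. So $wz$ is an isotropy element of order $p$.
\end{proof}

\begin{theorem}\label{structure}
Let $K$ be any field and let $A=A_K(G;\Sigma)$ be finitely generated and quasi-free. Then $A$ has a self-similar Cuntz-Krieger system. It can be chosen so that, for regular $v$, every prime dividing $|H_v/K^\times|$ is the order of an element of some isotropy group of $G$.
\end{theorem}

\begin{proof}
Take $m$ as in Lemma \ref{tiles}(iv). Finitely many domains of tiles cover $X$. By Lemma \ref{tiles}(i) and (ii), each clopen subset of a domain is a finite disjoint union of domains. So we can partition $X$ into finitely many domains. We regard the corresponding tiles as the children of a new object $o$, and put $p_o=1$ and $H_o=K^\times$.

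The vertices of $F$ are $o$ and one representative of each similarity class of its descendants. For a representative $v$, let $p_v$ be the indicator of its domain and $H_v$ its group of self-similarities. For each child $\tau$ of a vertex $v$, draw an edge $e$ from $v$ to the representative of $\tau$, and choose a similarity $t_e$ from $r(e)$ to $\tau$. The graph is finite by Lemma \ref{tiles}(i) and (iii). For a nontrivial path $\alpha$ from $v$, the monomial $t_\alpha$ is a similarity from $r(\alpha)$ to a descendant of $v$, and all descendants arise in this way.

Conditions (1), (3), (5) and the first half of (4) in Definition \ref{system} follow from Lemma \ref{tiles}. So does Condition (L), because the domain of a regular tile is infinite. For (2), note that $ht_e$ is a similarity from $r(e)$ to a child of $s(e)$. If $f$ is the edge of that child, then $t_f^\dagger ht_e\in H_{r(e)}$.

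It remains to span $p_vAp_w$. By (1) we may assume $v,w\neq o$. Let $g$ be an arrow from a point $x$ in the domain of $w$ to a point $y$ in the domain of $v$. We claim that $g$ lies in the support of a similarity from a descendant of $w$ to a descendant of $v$, where a tile counts as its own descendant. If $x$ is isolated, use point tiles. Otherwise write $w=\tau(x,C)$ and $v=\tau(y,C')$, and choose $C''\in\cN_x$ containing both $C$ and $C'g$. Then $\tau(x,C'')$ descends from $w$ and $\tau(y,C''g^{-1})$ descends from $v$. A path from $x$ to $g$ in $C''$ gives the similarity.

Such a similarity has the form $t_\alpha ht_\beta^\dagger$. By (1), (2) and the first half of (4), the span of these elements is a right $D$-module. Every monomial in $p_vAp_w$ agrees locally with scalar multiples of them, so it lies in their span.
\end{proof}

\section{The Recognition Theorem for Leavitt path algebras}

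We first turn a self-similar system into an ordinary graph. The construction is that of the McKay graph, used for Cuntz-Krieger algebras in \cite{MRS}. Given a system, write $B_v$ for the span of $H_v$. It is a twisted group algebra of $H_v/K^\times$. For a sink $v$ it equals $p_vAp_v$, the twisted algebra of an isotropy group.

\begin{proposition}\label{mckay}
Suppose that $A$ has a self-similar Cuntz-Krieger system in which each $B_v$ is a finite product of matrix algebras over $K$ or, if $v$ is a sink, possibly a finite product of copies of $K[z,z^{-1}]$. Then $A$ is isomorphic to the Leavitt path algebra of a finite graph. If $K[z,z^{-1}]$ does not occur, that graph satisfies Condition {\rm(L)}.
\end{proposition}

\begin{proof}
Let $\tilde A$ be the algebra of $F^0\times F^0$ matrices with $(v,w)$ entry in $p_vAp_w$. Its corner at $o$ is full and equals $A$. Place $B_v$ at $(v,v)$, $t_e$ at $(s(e),r(e))$ and $t_e^\dagger$ at $(r(e),s(e))$. Put
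\[
B=\prod_vB_v,\qquad M=\bigoplus_et_eB,\qquad M^\dagger=\bigoplus_eBt_e^\dagger.
\]
By Definition \ref{system}, $M$ and $M^\dagger$ are $B$-bimodules, $M$ is finitely generated and projective on the right, multiplication identifies $M^\dagger$ with its dual, and $\tilde A=\sum_{a,b\geq0}M^aB(M^\dagger)^b$.

Choose one primitive idempotent $q_i$ in each block of $B$. Their sum $q$ is full. If $q_i\in B_v$ with $v$ regular, then $q_iM$ is nonzero and is a direct sum of modules $q_jB$. For each summand draw an edge $\varepsilon$ from $i$ to $j$. Let $y_\varepsilon\in q_iMq_j$ and $y_\varepsilon^*\in q_jM^\dagger q_i$ give its inclusion and projection. Then $y_\varepsilon^*y_{\varepsilon'}=\delta_{\varepsilon,\varepsilon'}q_j$. Also $q_i=\sum_{s(\varepsilon)=i}y_\varepsilon y_\varepsilon^*$, because the difference kills $p_vM$ and $p_v\in p_vMM^\dagger$. Finally, at each block $K[z,z^{-1}]$ draw a loop, represented by $z$.

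We obtain a finite graph $E'$ and a homomorphism $\Phi:L_K(E')\to q\tilde Aq$. We have $qM^a=\sum y_\alpha B$ and $(M^\dagger)^bq=\sum By_\beta^*$, summed over paths of lengths $a$ and $b$ that avoid the added loops. Since $qBq$ lies in the image, $\Phi$ is onto.

By Theorem \ref{unique}, $\Phi$ is injective if the added loops are the only cycles of $E'$ without exits. Suppose that $i$ lies on another such cycle, with $q_i\in B_v$. Then for each $n$ the module $q_iM^n$ is indecomposable and belongs to a regular vertex of $F$. On the other hand it is the direct sum of the modules $q_i\sum_{\alpha\in O}t_\alpha B$, where $O$ runs over the $H_v$-orbits of paths of length $n$ from $v$. Each summand is nonzero, by the disjointness of supports in Definition \ref{system}(3). So there are at most $|H_v/K^\times|$ paths of each length from $v$, and none ends in a sink. This contradicts Condition (L) for $F$.

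Thus $A$ is Morita equivalent to $L_K(E')$, and Theorem \ref{corner} applies. By the Reduction Theorem \cite[Theorem 2.2.11]{AAS}, Condition (L) holds exactly when every nonzero right ideal contains a nonzero idempotent. This property is Morita invariant, which gives the last assertion.
\end{proof}

\begin{remark}\label{universal}
Let $\hat A$ be the universal algebra generated by $B$ and the bimodules $M$, $M^\dagger$, subject to $t_e^\dagger t_f=\delta_{e,f}p_{r(e)}$ and to $p_v=\sum_{s(e)=v}t_et_e^\dagger$ for regular $v$. The isomorphism $\Phi$ factors through a surjection onto the full corner $q\hat Aq$. Hence $\hat A\cong\tilde A$. So in this situation the pair $(A,D)$ is determined by $F$, the central extensions $K^\times\subseteq H_v$, and the $H_v$-$H_w$-bisets $\bigcup_{e:v\to w}t_eH_w$.
\end{remark}

\begin{lemma}\label{groups}
Let $A=A_K(G;\Sigma)$ be finitely generated and quasi-free.
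\begin{itemize}
\item[(i)] If $K$ is algebraically closed of characteristic $p>0$, then no isotropy group has an element of order $p$.
\item[(ii)] If $v$ is a sink of a self-similar system in $A$, then $H_v/K^\times$ is finitely generated and $B_v$ is hereditary. If $A$ has commutative core, then $B_v$ is commutative.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $g$ be such an element at $x$. Choose $h\in\ell_g$ with $h^p=1$ and put $n=h-1$. The algebra $\Lambda=\bigoplus_{i=0}^{p-1}\ell_{g^i}\cong K[n]/(n^p)$ acts freely on the right of $M_x$, so $M_x/M_xn^{p-1}\cong M_xn$. The $A$-module $M_x$ is flat, being the direct limit of the $A1_V$ over the clopen neighbourhoods $V$ of $x$. Since $A$ is hereditary, the submodule $M_xn$ is flat too. Hence $M_xn^{p-1}$ is pure in $M_x$.

Take a monomial $b$ with value $h$ at $g$. Then $(b-1)^{p-1}\epsilon_x=n^{p-1}$, so by purity $n^{p-1}\in(b-1)^{p-1}M_xn^{p-1}$. The coordinate projection $M_x\to\Lambda$ commutes with $b$ on the left and with $h$ on the right. Applying it gives $n^{p-1}\in n^{2p-2}\Lambda=0$, which is false.

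(ii) Write the generators of $A=p_oAp_o$ as in Definition \ref{system}(4). Modulo scalars, only finitely many elements of the sink groups occur in these expressions or as elements $h'$ in Definition \ref{system}(2). Together with $K^\times$ they generate subgroups $H_v'$. Using these subgroups in place of the sink groups, the elements $t_\alpha ht_\beta^\dagger$ with $s(\alpha)=s(\beta)=o$ still span a subalgebra, which must be $A$. Multiplying by $t_\gamma^\dagger$ and $t_\gamma$, for a path $\gamma$ from $o$ to $v$, shows that $H_v'$ spans $B_v$. So $H_v'=H_v$. Finally, $B_v=p_vAp_v$ is a corner of a hereditary algebra, and it centralizes $D$.
\end{proof}

\begin{theorem}[Recognition Theorem]\label{recognition}
Let $A$ be a unital algebra over an algebraically closed field $K$. The following are equivalent:
\begin{itemize}
\item[(i)] $A\cong L_K(E)$ for a finite graph $E$;
\item[(ii)] $A$ is finitely generated and quasi-free, and is isomorphic to a twisted Steinberg algebra with commutative core.
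\end{itemize}
The following are also equivalent:
\begin{itemize}
\item[(i$'$)] $A\cong L_K(E)$ for a finite graph $E$ with Condition {\rm(L)};
\item[(ii$'$)] $A$ is finitely generated and quasi-free, and has a Cartan subalgebra.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii) and (i$'$)$\Rightarrow$(ii$'$) were recalled in Section 2. Assume (ii) and take the system of Theorem \ref{structure}. For regular $v$, the order of $H_v/K^\times$ is invertible in $K$ by Lemma \ref{groups}(i). By Maschke's theorem $B_v$ is a product of matrix algebras. For a sink $v$, the group $H_v$ is abelian and $K^\times$ is divisible, so $B_v$ is the ordinary group algebra of $H_v/K^\times$. This group is finitely generated, and the order of its torsion subgroup is invertible in $K$. So $B_v$ is a finite product of Laurent polynomial rings. As it is hereditary, there is at most one variable. Proposition \ref{mckay} gives (i).

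Under (ii$'$) the groupoid is effective, so isolated points have trivial isotropy. Then $B_v=K$ for each sink, and we obtain (i$'$).
\end{proof}

When the isotropy is torsion-free, the field can be arbitrary and the isomorphism preserves the diagonal.

\begin{theorem}\label{torsionfree}
Let $K$ be any field. Let $A=A_K(G;\Sigma)$ be finitely generated and quasi-free, with commutative core, and suppose that the isotropy groups of $G$ are torsion-free. Then $(A,D)\cong(L_K(E),\Delta(E))$ for a finite graph $E$.
\end{theorem}

\begin{proof}
In the system of Theorem \ref{structure}, $B_v=K$ for regular $v$. For a sink, $B_v$ is a commutative hereditary twisted group algebra of some $\mathbb Z^n$, so it is $K$ or $K[z,z^{-1}]$. In the proof of Proposition \ref{mckay} we can thus take $q=1$ and $y_e=t_e$. This gives $(A,D)\cong(oL_K(E')o,\,o\Delta(E'))$, where $E'$ is $F$ with loops added at some sinks.

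We remove the corner by the method of Crisp \cite{Cr}. Choose a directed spanning tree $T$ of $E'$ with root $o$. Let $\gamma_v$ be the path in $T$ from $o$ to $v$, and put
\[
Q_v=\gamma_v\Bigl(v-\sum_{e\in T,\ s(e)=v}ee^*\Bigr)\gamma_v^*,
\qquad\hat e=\gamma_{s(e)}\,e\,\gamma_{r(e)}^*.
\]
The $Q_u$ are orthogonal idempotents, and $\gamma_v\gamma_v^*$ is the sum of those for which $\gamma_u$ extends $\gamma_v$. Let $E$ have as vertices the $u$ with $Q_u\neq0$. Give it an edge $(e,u)$ from $s(e)$ to $u$ whenever $e\notin T$ and $\gamma_u$ extends $\gamma_{r(e)}$. The elements $Q_u$, $\hat eQ_u$ and $Q_u\hat e^*$ satisfy the relations of $L_K(E)$. The resulting map to $oL_K(E')o$ is graded when the edges of $T$ have degree $0$ and the other edges have degree $1$. So it is injective by Theorem \ref{unique}.

Each $\hat e$ is the image of a sum of vertices, or of a sum of edges with distinct ranges. For a path $\alpha=e_1\cdots e_n$ from $o$ we have $\hat e_1\cdots\hat e_n=\alpha\gamma_{r(\alpha)}^*$. It follows that the map is onto and carries $\Delta(E)$ onto $o\Delta(E')$.
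\end{proof}

Combining Theorems \ref{structure} and \ref{torsionfree} with the reconstruction theorem of \cite{Rec} gives two corollaries.

\begin{corollary}\label{cartan}
Let $E$ be a finite graph, $K$ a field and $D$ a Cartan subalgebra of $L_K(E)$. Then $D$ is the span of the idempotents $t_\alpha t_\alpha^\dagger$ of a self-similar Cuntz-Krieger system in which all the groups $H_v/K^\times$ are finite. There are a finite graph $F$ and an isomorphism $L_K(E)\to L_K(F)$ taking $D$ to $\Delta(F)$ if and only if the isotropy groups of $D$ are torsion-free.
\end{corollary}

\begin{corollary}
An effective Hausdorff ample groupoid with compact unit space is the groupoid of a finite graph if and only if its isotropy groups are torsion-free and its Steinberg algebra over some field is finitely generated and quasi-free.
\end{corollary}

We finish by counting Cartan subalgebras. Call two of them \emph{equivalent} if an algebra automorphism carries one onto the other. Write $M_E$ for the adjacency matrix of $E$, and call $E$ \emph{irreducible} if it is strongly connected, has an edge and is not a single cycle. For such graphs $K_0(L_K(E))=\operatorname{coker}(I-M_E^t)$. We need two known facts about irreducible graphs $E_1,E_2$ with $\det(I-M_{E_1})=\det(I-M_{E_2})$.
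\begin{itemize}
\item[(a)] If their $K_0$-groups are isomorphic, then their Leavitt path algebras are Morita equivalent \cite{ALPS}.
\item[(b)] Let $Y_1,Y_2$ be nonempty clopen subsets of their infinite path spaces. If an isomorphism of the $K_0$-groups sends $[1_{Y_1}]$ to $[1_{Y_2}]$, then the restrictions of the two graph groupoids to $Y_1$ and $Y_2$ are isomorphic \cite[Theorem 6.2]{Mat}.
\end{itemize}
Recall also that if $L_K(E)$ is purely infinite simple, then $E$ has no sinks, and repeatedly deleting sources leaves an irreducible graph $E_0$ with a Morita equivalent algebra.

\begin{theorem}\label{count}
Let $E$ be a finite graph such that $L_K(E)$ is purely infinite simple.
\begin{itemize}
\item[(i)] The Cartan subalgebras of $L_K(E)$ with torsion-free isotropy form at most two equivalence classes. If $K_0(L_K(E))$ is infinite, all of them are equivalent to the commutative core.
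\item[(ii)] Let $K$ be algebraically closed. A finite group is an isotropy group of some Cartan subalgebra of $L_K(E)$ if and only if its order is invertible in $K$. The set of equivalence classes of Cartan subalgebras is countably infinite.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Corollary \ref{cartan}, such a subalgebra $D$ gives $(L_K(E),D)\cong(L_K(F),\Delta(F))$. Choose $n$ so that every path $\alpha$ of length $n$ in $F$ ends in $F_0$. Choose pairwise incomparable paths $\beta_\alpha$ in $F_0$ with $r(\beta_\alpha)=r(\alpha)$. Conjugation by $\sum_\alpha\beta_\alpha\alpha^*$ identifies our pair with that of the groupoid of $F_0$ restricted to a clopen set $Y$. The group $K_0(L_K(F_0))$ with the element $[1_Y]$ is isomorphic to $K_0(L_K(E))$ with $[1]$. By (b), the class of $D$ is therefore determined by $\det(I-M_{F_0})$. This integer is $0$ if $K_0(L_K(E))$ is infinite, and is $\pm|K_0(L_K(E))|$ otherwise.

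(ii) The condition on the order is necessary by Lemma \ref{groups}(i). Let $H$ be a finite group satisfying it, and fix a vertex $w$ of $E_0$. Enlarge $E_0$ by $2|H|$ loops at $w$ and by two vertices $v_1,v_2$. Give each $v_i$ two loops, one edge from $w$, and edges to $w$ indexed by $H$. Let $H$ act on the infinite paths from $v_i$ by translating the index of the first edge to $w$, if there is one. Let $G$ be the groupoid of germs generated by these maps and the shift.

The group $H$ acts freely on the dense set of paths that reach $w$. So a map $\beta x\mapsto\alpha h(x)$ has a trivial germ only if $\alpha=\beta$ and $h=1$. Thus $G$ is Hausdorff, and it is effective and minimal. Its isotropy group at an aperiodic path that stays at $v_1$ is $H$. Add a source $o$ with one edge to each vertex. This gives a self-similar system in the Steinberg algebra $A$ of $G$, with groups $K^\times\times H$ at $v_1,v_2$ and $K^\times$ elsewhere.

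In the graph $E'$ of Proposition \ref{mckay}, each $v_i$ is replaced by one vertex for each irreducible representation $\pi$ of $H$. That vertex has two loops, $\dim\pi$ edges from $w$ and $\dim\pi$ edges to $w$. Delete the source from $E'$. The block of $I-M_{E'}$ on the new vertices is minus an identity matrix of even size. Since $\sum_\pi(\dim\pi)^2=|H|$, its Schur complement is $I-M_{E_0}$. So $E'$ and $E_0$ have the same determinant and $K_0$-group, and $A$ is Morita equivalent to $L_K(E)$ by (a).

Hence $L_K(E)$ is the endomorphism algebra of a nonzero finitely generated projective $A$-module $P$. As $A$ is purely infinite simple, $P$ is determined by its class in $K_0$, and this class is a nonempty sum of vertices of $E_0$ (see \cite{AAS}). Take disjoint cylinders given by paths ending at these vertices, and let $Y$ be their union. Then $L_K(E)\cong1_YA1_Y$, the Steinberg algebra of $G|_Y$. By minimality $H$ is an isotropy group of $G|_Y$. In particular there are infinitely many classes.

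For countability we use Remark \ref{universal}, which applies to every Cartan subalgebra by the proof of Theorem \ref{recognition}. There are countably many finite graphs and finite groups, and a finite group has finitely many central extensions by $K^\times$. Each biset is a finite union of orbits, with finite stabilizers, of the quotient of $H_v\times H_w$ by the diagonal copy of $K^\times$. This quotient is a central extension of a finite group by $K^\times$. It has countably many torsion elements, hence countably many finite subgroups. So there are countably many pairs $(L_K(E),D)$ up to isomorphism.
\end{proof}

\begin{remark}
The determinant is an invariant of the groupoid \cite{MM}. So the second class in Theorem \ref{count}(i) occurs exactly when $L_K(E)$ is also the algebra of a graph whose determinant has the opposite sign. This is the Cuntz splice problem, which we do not decide here.
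\end{remark}

\end{document}
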